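# Modularity of infinitary convergence with collapsing rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahrs proved that convergence and strong convergence are modular for non-collapsing infinitary term rewriting systems with granular metrics. We extend this to collapsing systems. The resulting theorem contains both Kahrs's theorem and the Gramlich–Ohlebusch theorem on termination. For left-linear systems with finite left-hand sides and the standard metric, we characterise exactly when a disjoint union converges. We also settle Kahrs's two open problems. His conjecture on combining a convergent system with a strongly convergent one is false, although we prove a left-linear version of it. Furthermore, ω-convergence is not modular for non-collapsing systems.

## 1. Known and new results

An infinitary term rewriting system (iTRS) is *convergent* if all its transfinite reductions converge. It is *strongly convergent* if, in addition, no reduction contracts the same position infinitely often. A *granular* metric declares each argument of each symbol strict or lazy. The standard metric $d_\infty$ makes all arguments lazy. If all arguments are strict, terms are finite and strong convergence is termination.

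We write $R+S$ for disjoint union. A rule $l\to x$, with $x$ a variable, is *collapsing*, and so is any system containing it. The rule is *lazily collapsing* if every occurrence of $x$ in $l$ lies inside a lazy argument. We use two test systems with fresh symbols:
$$E=\{G(x,y)\to x,\ G(x,y)\to y\}\quad(\text{both arguments strict}),\qquad J=\{I(x)\to x\}.$$

**Known results.**

- Simonsen [6] proved that strong convergence is modular for left-linear systems under $d_\infty$.
- Kahrs [2, 3] proved that convergence and strong convergence are modular for non-collapsing systems, first under $d_\infty$ and then for granular metrics. I know of no later improvement. He also showed that modularity fails for general term metrics.
- In finite rewriting, suppose $R$ and $S$ terminate and $R+S$ does not. Then one system is collapsing and the other becomes non-terminating when $E$ is added. Gramlich [1] proved this for finitely branching systems, and Ohlebusch [5] in general.

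**New results.** Put $R^+=R+E$ if $S$ is collapsing, and $R^+=R$ otherwise. Define $S^+$ symmetrically.

**Theorem A.** Let $R,S$ be iTRSs with granular metrics.

1. If $R^+$ and $S^+$ are strongly convergent, so is $R+S$.
2. If $R^+$ and $S^+$ are convergent and no rule is lazily collapsing, then $R+S$ is convergent.
3. Suppose $R^+$ and $S^+$ are convergent, and $R$ has a lazily collapsing rule and finite left-hand sides. Then $R+S$ is convergent if and only if $S$ has no strict argument.

For non-collapsing systems, parts 1 and 2 are Kahrs's theorem. With all arguments strict, part 1 is the Gramlich–Ohlebusch theorem. No linearity is assumed, and in parts 1 and 2 both systems may be collapsing.

**Corollary.** For granular metrics:

1. The properties "$R+E$ is convergent" and "$R+E$ is strongly convergent" are modular, with no restriction on the rules.
2. A non-collapsing $S$ has a convergent union with every convergent system without lazily collapsing rules if and only if $S+E$ is convergent.

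The remaining theorems concern $d_\infty$.

**Theorem B.** Let $R$ be convergent and collapsing, with finite left-hand sides, and let $S$ be left-linear. Then $R+S$ is convergent if and only if $S+J$ is convergent. Both are convergent whenever $S$ is strongly convergent.

Together with the non-collapsing case, this characterises convergence of the union of any two left-linear systems with finite left-hand sides.

Kahrs [3, §11] conjectured that the union of a convergent and a strongly convergent system is convergent. He also asked whether his theorem can fail for *ω-convergence*, meaning convergence of all reductions of length ω.

**Theorem C.** The conjecture is false, even for systems consisting of finitely many finite rules.

**Theorem D.** There are a one-rule ω-convergent system and a two-rule strongly convergent system, both non-collapsing and with finite left-hand sides, whose union is not ω-convergent.

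**Borrowed ideas.** Focussed sequences, and testing them by substituting the two sides of a rule, come from [3]. Allowing accumulation points at limit ordinals follows the notion of adherence in [4]. Encoding alternatives by $G$-lists comes from [1]. The example for Theorem C follows the pattern of Toyama's [7]. The main additional device is to list *ancestors in the initial term* instead of reducts. A subterm is then described by a natural number that never increases, and this description can be carried through limits.

## 2. Preliminaries

Symbols have finite arity. The *lazy depth* of a position in a tree is the number of lazy arguments on the path to it. A position is *strict* if its lazy depth is 0. A *term* is a finite or infinite tree in which every infinite path passes through infinitely many lazy arguments. By König's lemma, this means that there are finitely many positions of each lazy depth.

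The *$n$-prefix* of a tree consists of its symbols at positions of length less than $n$. A sequence *converges pointwise* if each $n$-prefix is eventually constant. It *converges* if, moreover, the limit tree is a term. These are the terms and the convergence of the granular metric [3, §§4.1, 9.3].

As in [3, §5], a rule $l\to r$ consists of two possibly infinite terms, where $l$ is not a variable and contains all variables of $r$. The rule is *non-erasing* if both sides have the same variables. A *reduction* is an ordinal-indexed sequence of steps that is continuous at limits. We also allow idle steps, and write $\to^=$ for a step or an idle step. We write $t\twoheadrightarrow u$ if a reduction starts at $t$ and ends at $u$.

Two elementary facts will be used throughout.

- If $u$ arises from $t$ by finite reductions at pairwise disjoint positions, possibly infinitely many, then $t\twoheadrightarrow u$. To see this, treat the positions in order of length.
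- It suffices to consider reductions of countable length. In a counterexample, delete the steps that leave the term unchanged, keeping ω contractions at one position if that is the offence. For each $n$, continuity prevents the steps that change the $n$-prefix from accumulating inside the reduction. So only countably many steps remain.

All ordinals below are countable, and $\lambda,\mu$ denote limit ordinals.

**Lemma 1.** A system is strongly convergent if and only if every reduction has finitely many steps at strict positions.

*Proof.* Suppose a reduction in a convergent system has infinitely many such steps. Below the supremum of the first ω of them, the finite set of strict positions stabilises. So some position is contracted infinitely often.

Conversely, we show by induction on $d$ that every reduction of limit length has a tail without steps at lazy depth at most $d$. For $d=0$ this is the assumption. On that tail, the finitely many maximal subterms at non-strict positions are reduced independently, which gives the induction step. Thus the finite part of lazy depth at most $d$ stabilises for every $d$, and the reduction converges. Applying the claim to initial segments excludes infinitely many contractions at one position. ∎

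Part 1 of the next lemma is essentially in [3, §3]. It makes no continuity assumption on the sequence.

**Lemma 2.** Let $Q$ be convergent.

1. If $s_\beta\twoheadrightarrow_Q s_\gamma$ for all $\delta\le\beta<\gamma<\lambda$, then $(s_\beta)$ converges to a term $s$, and $s_\beta\twoheadrightarrow_Q s$.
2. Let $\varphi$ be a continuous map from $Q'$-trees to $Q$-trees that preserves and reflects being a term, and reflects pointwise convergence. If $s\to_{Q'}s'$ implies $\varphi(s)\twoheadrightarrow_Q\varphi(s')$, then $Q'$ is convergent.

*Proof.* (1) Along any increasing cofinal ω-sequence, concatenate the given reductions. The result converges. Any two such sequences can be merged, so the limit $s$ is always the same. Hence no cofinal sequence avoids a neighbourhood of $s$.

(2) For a $Q'$-reduction $(s_\beta)$, induction on $\gamma$ gives $\varphi(s_\beta)\twoheadrightarrow\varphi(s_\gamma)$, using (1) and continuity at limits. Apply (1) once more. ∎

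The next lemma shows that our definition of strong convergence agrees with that of [3]. Let $Q^I$ consist of the rule $I(x)\to x$, with $I$ strict, and the rules $l\to I(r)$ for $l\to r$ in $Q$.

**Lemma 3.** $Q$ is strongly convergent if and only if $Q^I$ is convergent. In that case $Q+J$, with $I$ strict, is convergent.

*Proof.* Suppose $Q^I$ is convergent. Splitting each step in two turns a $Q$-reduction into a $Q^I$-reduction; continuity at limits follows from convergence of $Q^I$. This shows that $Q$ is convergent. Infinitely many contractions at one position would make $I$ appear and disappear there infinitely often, which is impossible.

Conversely, let $Q$ be strongly convergent. Erasing $I$ is continuous on terms, since terms contain no infinite chain of $I$'s. By Lemma 1, a $Q^I$-reduction therefore has finitely many strict steps using rules $l\to I(r)$. Every other strict step lowers the number of strict positions, and neither non-strict steps nor limits raise it. So Lemma 1 applies to $Q^I$.

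The last assertion is Lemma 2(2) with $\varphi$ the identity. ∎

Write $C[s]$ for the result of substituting $s$ for the variable $x$ in $C$. Part 1 below is Kahrs's observation on pseudo-collapsing rules. Part 2 develops the argument of [3, §6.1].

**Lemma 4.** Let $Q$ be convergent.

1. If $l\to r$ is not lazily collapsing, every variable with a strict occurrence in $r$ has one in $l$.
2. Suppose $Q$ has a lazily collapsing rule $l\to x$ with root symbol $F$. Then all arguments of all symbols are lazy. If $C\twoheadrightarrow x$, then $C$ contains only $F$ and $x$, and the reduction uses only non-erasing rules. If left-hand sides are finite, $C$ is also finite.

*Proof.* (1) Suppose $x$ occurs at a strict position $p$ of $r$ and at no strict position of $l$. Then $p$ is not the root, and the solution of $t=l[t]$ is a term. Contracting $t$ at the root, then at $p$, at $pp$, and so on, builds an infinite strict path. This reduction diverges.

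(2) Suppose $H$ has a strict argument. Form the term $t=H(\dots,l[t],\dots)$ using that argument. Collapsing the copies of $l$ from the top down again builds an infinite strict path. So all arguments are lazy.

Let $\Omega$ be the solution of $\Omega=l[\Omega]$. Suppose $C\twoheadrightarrow x$, and let $s=C[l[s]]$. Then $s\twoheadrightarrow l[s]\to s$. Repeating this cycle must converge, so $s=l[s]$. Hence $s=\Omega$ and $C[\Omega]=\Omega$.

If $C|_p\ne x$, let $C'$ be $C$ with $l[C|_p]$ at position $p$. Then $C'\to C\twoheadrightarrow x$, so $C'[\Omega]=\Omega=C[\Omega]$. Therefore $C$ has $F$ at $p$.

If a step of $C\twoheadrightarrow x$ used an erasing rule, we could instantiate an erased variable by $y\neq x$. This would give a term containing $y$ that reduces to $x$, which we have just excluded.

Finally, consider the first finite term of the reduction. It cannot occur at a limit, because a sequence converging to a finite term is eventually constant. It cannot occur at a successor, because a non-erasing rule with finite left-hand side keeps infinite terms infinite. So it is $C$. ∎

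## 3. Layers and threads

In Sections 3 and 4, $R$ and $S$ are convergent and one of the following holds.

- **Strict case.** No rule is lazily collapsing.
- **Lazy case.** All arguments are lazy, $R$ is collapsing with finite left-hand sides, and $S$ is non-collapsing.

The countably many variables of a reduction behave exactly like fresh constants. We add such constants to the signature of $R$, which affects none of our hypotheses, and take all terms of $R+S$ to be ground.

Each symbol has *colour* $R$ or $S$, and a term has the colour of its root. A *cut* is a non-root position whose colour differs from that of its parent. Subterms at cuts are *inner terms*, and those at strict cuts are *strict inner terms*. Subterms at minimal cuts are *aliens*. The *cap* of $t$, written $\operatorname{cap}(t)$, is obtained by replacing all aliens by one fixed variable $z$.

For a tree $t$, let $\rho(t)$ be the supremum, over strict positions $p$, of the number of maximal one-coloured blocks on the path to $p$. It is finite for terms. The bound $\rho\le n$ is preserved by pointwise limits.

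**Lemma 5.** Let $t\to u$. For every inner term $b$ of $u$ there is an inner term $a$ of $t$, of the same colour, with $a\to^=b$. In the strict case, moreover:

- $a$ can be chosen strict if $b$ is strict;
- $\rho(u)\le\rho(t)$, with strict inequality if $t$ and $u$ have different colours.

*Proof.* Let the step use $l\to r$ at position $q$, and let $b=u|_p$. Suppose $p=qp_1p_2$, where $r$ has a variable at $p_1$. Choose an occurrence $p_1'$ of that variable in $l$. In the strict case choose it strict if $p_1$ is, by Lemma 4(1). Then $t$ has $b$ at $qp_1'p_2$. This position is a cut, unless $p=q$ and the redex has the colour of $b$.

In that exceptional situation, and whenever $p$ is not of the above form, $p$ is not properly below $q$. Then $p$ is a cut of $t$, and $a=t|_p$ works.

For $\rho$, consider a strict position of $u$. If it is $qp_1p_2$, compare it with $qp_1'p_2$ in $t$. A non-empty one-coloured segment of the path has been replaced by a possibly empty segment of the same colour. This creates no block, and it deletes the first block if the root colour changes. If the position belongs to a function symbol of $r$, compare it with $q$. All other paths are unchanged. ∎

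A *thread* is a sequence $(t_\beta)$ of terms of one colour, indexed by an interval of ordinals, such that:

- $t_\beta\to^=t_{\beta+1}$;
- at each limit index $\mu$ other than the first index, $t_\mu=\lim_k t_{\beta_k}$ for **some** increasing sequence $(\beta_k)$ with supremum $\mu$.

A *node* is a pair $(\beta,t)$ of an ordinal and a term. Write $(\beta,t)\sqsubseteq(\gamma,u)$ if a thread on $[\beta,\gamma]$ leads from $t$ to $u$. This is a partial order, and $(\beta,t)\sqsubseteq(\gamma,t)$ whenever $\beta\le\gamma$. An *up-set* is an upward closed set of nodes.

A *chain to $\lambda$* is a strictly increasing sequence of nodes $(\beta_k,t_k)_{k<\omega}$ with $\sup\beta_k=\lambda$. By concatenation, it lies on a thread on $[\beta_0,\lambda)$. If $(t_k)$ converges to a term $t$, then $(\beta_k,t_k)\sqsubseteq(\lambda,t)$.

A sequence of nodes $e_\beta=(\beta,u_\beta)$, for $\delta\le\beta<\lambda$, is *focussed* if every sufficiently large $\beta$ satisfies $e_\beta\sqsubseteq e_\gamma$ for all sufficiently large $\gamma<\lambda$. Every cofinal subsequence then contains a chain to $\lambda$.

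A thread on $[\delta,\lambda)$ is *tame* if:

1. its caps converge to a term $c$;
2. for every position $p$ of $z$ in $c$, the nodes $(\beta,t_\beta|_p)$, defined for large $\beta$, are focussed.

Let $P(\lambda)$ be the statement that all threads on intervals $[\delta,\lambda)$ are tame. We shall prove it by induction on $\lambda$.

**Lemma 6.** A sequence $e_\beta=(\beta,u_\beta)$ is focussed if, for every up-set $U$, the truth value of $e_\beta\in U$ is eventually constant.

*Proof.* Apply the hypothesis to the up-set generated by $e_\beta$. Either $e_\beta\sqsubseteq e_\gamma$ for all large $\gamma$, or $e_\beta\not\sqsubseteq e_\gamma$ for all large $\gamma$.

Suppose the second alternative holds for cofinally many $\beta$. Choose an increasing cofinal sequence with $e_{\beta_j}\not\sqsubseteq e_{\beta_k}$ for $j<k$. This is an antichain, because $\sqsubseteq$ respects the ordinal coordinate. The up-set generated by its even members omits its odd members, a contradiction. ∎

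**Lemma 7.** Assume $P(\lambda)$. Let $(\beta_k,t_k)$ be a chain to $\lambda$ converging pointwise to a tree $t$, and let $p$ be a cut of $t$. Then some subsequence of $(\beta_k,t_k|_p)$ is a chain to $\lambda$.

*Proof.* The chain lies on a tame thread, whose caps must converge to $\operatorname{cap}(t)$. Focussedness gives the claim for the first cut on the path to $p$. Repeat with the resulting chain for each further cut on that path. ∎

**Lemma 8.** Assume $P(\mu)$ for all $\mu\le\gamma$, and let $(\beta,t)\sqsubseteq(\gamma,u)$. For each inner term $b$ of $u$ there is an inner term $a$ of $t$ with $(\beta,a)\sqsubseteq(\gamma,b)$. In the strict case, $a$ can be chosen strict if $b$ is strict.

*Proof.* Use induction on $\gamma\ge\beta$. Lemma 5 handles successors. At a limit, let $b=u|_p$ and take a chain $(\beta_k,t_k)$ on the thread converging to $u$. By Lemma 7, $(\beta_k,t_k|_p)\sqsubseteq(\gamma,b)$ for infinitely many $k$. For large $k$, the position $p$ is a cut of $t_k$, and it is strict if it is strict in $u$. Apply the induction hypothesis. ∎

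An *outcome* of $(\beta,t)$ is a node $(\gamma,b)$ such that, for some $u$, we have $(\beta,t)\sqsubseteq(\gamma,u)$ and a step $u\to b$ that changes the colour. Such a step is a collapse at the root, and $b$ is an alien of $u$.

**Lemma 9.** Assume $P(\mu)$ for all $\mu<\lambda$. Let $(\gamma,b)$ be an outcome of $(\beta,t)$ with $\gamma<\lambda$.

1. In the strict case, $(\beta,a)\sqsubseteq(\gamma,b)$ for some strict inner term $a$ of $t$.
2. In the lazy case, $t$ has an alien, and $(\beta,a)\sqsubseteq(\gamma,b)$ for every alien $a$ of $t$.

In both cases, therefore, finitely many inner terms of $t$ account for all outcomes before $\lambda$.

*Proof.* (1) The collapsing rule is not lazy, so $b$ is a strict inner term of $u$. Apply Lemma 8.

(2) The thread $(t_\eta)$ from $t$ to $u$ has colour $R$. As $S$ is non-collapsing, steps inside aliens leave the cap unchanged. Every other step induces a step on the caps with the same rule. At limits, the earlier caps converge because $R$ is convergent, and the definition of a thread identifies their limit with the current cap. So the caps form a reduction
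$$\operatorname{cap}(t)\twoheadrightarrow_R\operatorname{cap}(u)\to_R z.$$
By Lemma 4(2), all these caps are finite and contain $z$, and all rules used are non-erasing.

Fix an alien $a$ of $t$. We show by induction that each $t_\eta$ has an alien $a_\eta$ with $(\beta,a)\sqsubseteq(\eta,a_\eta)$. At a successor, the chosen alien is either retained or rewritten.

At a limit $\eta$, take a chain $(\eta_k,t_{\eta_k})$ on the thread converging to $t_\eta$. Its caps eventually equal the finite term $\operatorname{cap}(t_\eta)$. So infinitely many $a_{\eta_k}$ occupy the same alien position $p$. By Lemma 7 we can take $a_\eta=t_\eta|_p$.

The final collapsing rule is non-erasing, so all aliens of $u$ equal $b$. In particular $a_\gamma=b$. ∎

## 4. Simulation and convergence

**Proposition 10.** Assume $P(\mu)$ for all $\mu<\lambda$. Let $X\in\{R,S\}$, and suppose $X^+$ is convergent. Then every thread of colour $X$ on $[\delta,\lambda)$ is tame. If $X^+$ is strongly convergent, the thread has finitely many root steps.

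*Proof.* Let $Y$ be the other system. Prefixing idle steps, we may write the thread as $(t_\beta)_{\beta<\lambda}$.

Put $Q=X^+$. If $Q$ has no rule with distinct sides, add a rule $c\to c'$ between fresh constants. This preserves the hypotheses on $Q$, because each position then changes at most once.

Fix $Q$-terms $w^+\to^=w^-$ and an up-set $U$. Put $w_\beta(u)=w^-$ if $(\beta,u)\in U$, and $w_\beta(u)=w^+$ otherwise.

**Ancestors.** Enumerate the subterms of $t_0$ of colour $X$ as $a_1,a_2,\dots$, so that those occurring at strict non-root positions of $a_j$ precede $a_j$. This is possible because there are finitely many such subterms, and each has fewer strict positions than $a_j$.

Call $(\beta,t)$ *derived* if $\beta<\lambda$ and $(0,a_i)\sqsubseteq(\beta,t)$ for some $i$. The nodes of our thread are derived.

For $u$ of colour $Y$, let $n(\beta,u)$ be the least $n\in\mathbb N\cup\{\infty\}$ such that every outcome of $(\beta,u)$ before $\lambda$ lies above some $(0,a_i)$ with $i\le n$. By transitivity, $n$ does not increase along $\sqsubseteq$.

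If $u$ is an alien of a derived node $(\beta,t)$, then $n(\beta,u)$ is finite. Indeed, Lemma 8 gives a subterm $u_0$ of $t_0$ with $(0,u_0)\sqsubseteq(\beta,u)$, and $n(0,u_0)$ is finite by Lemma 9.

**Values of aliens.** If $Y$ is non-collapsing, put $v_\beta(u)=w_\beta(u)$. Otherwise $Q$ contains $E$, and we put
$$v_\beta(u)=G\big(L_{n(\beta,u)},\,w_\beta(u)\big),\qquad L_0=z,\qquad L_j=G(A_j,L_{j-1}).$$
Here $A_j$ is $a_j$ with each alien $u$ replaced by $G(L_{n(0,u)},w^+)$. These guarded equations determine unique trees.

We check that the trees are terms. Suppose a path passes from $L_j$ to the next $L_k$ through strict arguments only. Then either $k=j-1$, or $k=n(0,u)$ for an alien $u$ at a strict position of $a_j$. The latter can occur only in the strict case, where Lemma 9(1) and the choice of enumeration give $k<j$. So a path through infinitely many $L$'s passes infinitely many lazy arguments. Every other infinite path eventually stays in some $\operatorname{cap}(a_j)$ or in $w^+$.

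Since $L_j\to L_{j-1}$, either definition of $v$ satisfies, wherever it is defined,
$$(\beta,u)\sqsubseteq(\gamma,u')\quad\Longrightarrow\quad v_\beta(u)\to_Q^*v_\gamma(u').\tag{1}$$
Moreover, $v$ is eventually constant along every chain on which it is defined, because both $n$ and membership in $U$ are.

For a derived node $(\beta,t)$, let $[t]_\beta$ be $t$ with each alien $u$ replaced by $v_\beta(u)$. By (1),
$$[t]_\beta\twoheadrightarrow_Q[t]_{\beta+1}.\tag{2}$$

**Claim.** If $(\beta,t)\sqsubseteq(\gamma,t')$ are derived, then $[t]_\beta\twoheadrightarrow_Q[t']_\gamma$.

We use induction on $\gamma$, for all derived nodes simultaneously. The case $\beta=\gamma$ is trivial.

*Successor.* By the induction hypothesis we may assume $\gamma=\beta+1$. An idle step is covered by (2). There are three other possibilities.

- The step is outside the aliens. Equal aliens have equal values, so the same rule at the same position gives $[t]_\beta\to[t']_\beta$, even if the rule is not left-linear. Now apply (2).
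- The step rewrites an alien and preserves its colour. Apply (1) at every alien position.
- The step rewrites an alien $u$ to a term $b$ of colour $X$. Then $Y$ is collapsing, and $(\beta,b)$ is an outcome of $(\beta,u)$. So $(0,a_i)\sqsubseteq(\beta,b)$ for some $i\le n(\beta,u)$. Using the induction hypothesis at $\beta$,
$$v_\beta(u)\to^*A_i\twoheadrightarrow[a_i]_0\twoheadrightarrow[b]_\beta\twoheadrightarrow[b]_{\beta+1}.$$
Apply (1) at the other alien positions.

*Limit.* Let $(r_\eta)$ be a thread from $(\beta,t)$ to $(\gamma,t')$. By the induction hypothesis and Lemma 2(1), the terms $[r_\eta]_\eta$, for $\eta<\gamma$, converge to a term $s$ with $[t]_\beta\twoheadrightarrow s$. Take a chain on the thread converging to $t'$. It shows that $s$ agrees with $t'$ outside the aliens of $t'$.

Let $p$ be an alien position of $t'$. By Lemma 7, a subsequence of the subterms at $p$ forms a chain below $(\gamma,t'|_p)$. Its values are eventually constant, hence eventually equal to $s|_p$. By (1), $s|_p\to^*v_\gamma(t'|_p)$. Therefore $s\twoheadrightarrow[t']_\gamma$, which proves the Claim.

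**Conclusion.** By the Claim and Lemma 2(1), the sequence $([t_\beta]_\beta)_{\beta<\lambda}$ converges for every choice of $w^\pm$ and $U$.

First take $w^+=w^-=z$. Then $\operatorname{cap}(t_\beta)$ is obtained from $[t_\beta]_\beta$ by replacing its maximal $G$-rooted subterms, if any, by $z$. So the caps converge to a term.

Next take $w^+\ne w^-$, and let $p$ be a position of $z$ in the limit cap. For large $\beta$, the term $w_\beta(t_\beta|_p)$ occurs in $[t_\beta]_\beta$ at a fixed position, namely $p$ or $p2$. By convergence it is eventually constant. This holds for every $U$, so Lemma 6 gives focussedness.

Finally, each root step of the thread is simulated by a reduction beginning with a root step. Infinitely many root steps would therefore give, by concatenation, a $Q$-reduction with infinitely many root steps. ∎

**Proposition 11.** Every reduction of $R+S$ of limit length has a tail that is a thread. If $P(\lambda)$ holds for all $\lambda$, then $R+S$ is convergent.

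*Proof.* The root colour can change only at successor steps. In the lazy case it changes at most once. In the strict case, $\rho$ never increases and drops at each change, by Lemma 5. This proves the first assertion.

We next show by induction on $n$ that the $n$-prefix is eventually constant on every thread on an interval $[\delta,\lambda)$. The case $n=0$ is trivial.

For $n+1$, the caps converge, and their limit has finitely many $z$-positions of length at most $n$. None is the root. So it suffices to show that, for each such position $p$, the $n$-prefix of $t_\beta|_p$ stabilises. If it does not, focussedness lets us choose a chain to $\lambda$ among the nodes $(\beta,t_\beta|_p)$ in which consecutive terms have different $n$-prefixes. This chain lies on a thread, contradicting the induction hypothesis.

Thus every such thread has a pointwise limit $t$. It remains to show that $t$ is a term, which is automatic in the lazy case.

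In the strict case, let $p$ be the root or a cut of $t$. By Lemma 7, $t|_p$ is the pointwise limit of a chain to $\lambda$. Hence $\operatorname{cap}(t|_p)$ is a term, by $P(\lambda)$. Also $\rho(t|_p)$ is finite, because $\rho$ does not increase along threads.

Suppose an infinite path of $t$ is eventually strict. If it has finitely many cuts, it eventually stays in one of these caps, which is impossible. If it has infinitely many, then $\rho(t|_p)=\infty$ at a sufficiently late cut $p$, which is also impossible. ∎

## 5. Proof of Theorem A and its corollary

**Parts 2 and 3.** Part 2 falls under the strict case.

In part 3, Lemma 4(2) shows that $R$ has no strict argument and that $R+E$ is not convergent. Since $R^+$ is convergent, $S$ is non-collapsing. If $S$ has a strict argument, the same lemma shows that $R+S$ is not convergent. Otherwise we are in the lazy case.

In either case, Proposition 10 gives $P(\lambda)$ for all $\lambda$ by induction. Proposition 11 then gives convergence.

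**Part 1.** A lazily collapsing rule $l\to x$ gives a root loop on the term $\Omega=l[\Omega]$. So there is no such rule, and $R+S$ is convergent by part 2.

Suppose a reduction contracts some position infinitely often, and choose a minimal such position $p$. Cut the reduction off at the supremum of the first ω contractions at $p$. A tail of it has no steps properly above $p$. On that tail, the subterms at $p$ form a reduction with cofinally many root steps. By Proposition 11, a further tail is a thread. This contradicts Proposition 10. ∎

**Proof of the corollary.** (1) Both properties clearly pass to summands. Suppose $R+E$ and $S+E$ are (strongly) convergent. By Lemma 4(2), no rule is lazily collapsing.

Let $E'$ be a copy of $E$ with symbol $G'$. Translate $S+E'+E$ into $S+E$ homomorphically by
$$G(x,y)\mapsto G(G(x,y),z),\qquad G'(x,y)\mapsto G(G(x,y),G(z,z)).$$
This preserves and reflects being a term. A first difference at depth $n$ becomes a difference at depth at most $2n+1$. Steps become finite reductions, and strict steps give strict steps. By Lemmas 2(2) and 1, $S+E'+E$ is (strongly) convergent. Now apply Theorem A to $R$ and $S+E'$.

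(2) Sufficiency is Theorem A(2). For necessity take the other system to be $E$. It is strongly convergent by Lemma 1, since its strict steps lower the number of strict positions. ∎

## 6. Proof of Theorem B

**Necessity.** Let $l\to x$ be a collapsing rule of $R$. Translate $S+J$ into $R+S$ homomorphically by $I(x)\mapsto l$. Since $l$ is finite, steps become finite reductions. A first difference at depth $n$ becomes a difference at depth at most $n$ times the height of $l$. By Lemma 2(2), convergence of $R+S$ implies convergence of $S+J$.

**Sufficiency.** We prove that $R+S$ is convergent if $Q=S+J$ is convergent with $I$ either lazy or strict. By Lemma 3, the version with strict $I$ also proves the last assertion of the theorem.

In both situations $S$ is non-collapsing. For lazy $I$ this follows from Lemma 4(2). For strongly convergent $S$ it follows from the root loop noted in Section 5. So we are in the lazy case.

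We prove $P(\lambda)$ by induction. Since $R^+=R$, Proposition 10 handles threads of colour $R$. It remains to treat colour $S$.

Call a term $u$ of colour $R$ *live* if $\operatorname{cap}(u)\twoheadrightarrow_R z$. By Lemma 4(2), a live term has a finite cap and at least one alien.

Let $\lhd$ be the largest relation, between $S$-rooted terms of $R+S$ and $S$-rooted terms of $Q$, with the following property:

> If $t\lhd s$, then $s$ arises from $t$ by replacing each occurrence of an alien $u$ by a term $I(I(s'))$, where $s'$ is $S$-rooted and, if $u$ is live, $a\lhd s'$ for some alien $a$ of $u$.

Different occurrences may receive different replacements. We need three facts.

**(a) Every $S$-rooted $t$ has an $s$ with $t\lhd s$.** Construct $s$ corecursively. In each live $u$ choose any alien, and for other $u$ use $s'=\operatorname{cap}(t)$. The result has no three consecutive $I$'s, so it is a term.

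**(b) If $t_k\lhd s_k$, and the two sequences converge to terms $t$ and $s$, then $t\lhd s$.** We check that the set of all such limit pairs has the defining property. The terms $t$ and $s$ agree outside the aliens of $t$. At an alien position $p$ we have $s|_p=I(I(s'))$ with $s'$ rooted in $S$.

If $t|_p$ is live, its cap is finite. So $t_k|_p$ eventually has the same cap and is live. For infinitely many $k$, the witnessing alien occupies the same position $q$. Then $(t|_{pq},s')$ is again a limit pair.

**(c) If $t\lhd s$ and $t\to\tilde t$, then $s\to_Q^*\tilde s$ for some $\tilde s$ with $\tilde t\lhd\tilde s$.** Use induction on the length of the redex position. A step outside the aliens can be copied in $s$, because $S$ is left-linear.

Otherwise an alien $u$, represented by $I(I(s'))$, is rewritten to $\tilde u$.

- If $\tilde u$ has colour $S$, then $u$ is live. All its aliens equal $\tilde u$, by Lemma 4(2). So $\tilde u\lhd s'$, and we remove the two $I$'s.
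- If $\tilde u$ has colour $R$ and is not live, we do nothing.
- If $\tilde u$ is live, so is $u$. Let $a\lhd s'$ be the witness. A step outside the aliens of $u$ is non-erasing, by Lemma 4(2). So either $a$ is still an alien of $\tilde u$, or the step rewrites $a$ to an alien of $\tilde u$. In the latter case apply the induction hypothesis to $a\lhd s'$.

Now let $(t_\beta)_{\beta<\lambda}$ be a thread of colour $S$. Construct terms $s_\beta$ with $t_\beta\lhd s_\beta$ and $s_\beta\twoheadrightarrow s_\gamma$ for $\beta<\gamma$. Use (a) at 0, (c) at successors, and Lemma 2(1) with (b) at limits. The sequence $(s_\beta)$ converges by Lemma 2(1). Cutting off its terms at the topmost $I$'s shows that the caps of the $t_\beta$ converge.

Fix an up-set $U$. Obtain $s^U_\beta$ from $s_\beta$ by removing one $I$ at each alien position $p$ of $t_\beta$ with $(\beta,t_\beta|_p)\in U$. We show $s^U_\beta\twoheadrightarrow s^U_\gamma$ by induction on $\gamma$.

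At a successor, copy the reduction constructed in (c), removing just one $I$ where only one is left. The result is $s_\gamma$ with one $I$ missing at some alien positions. Each of these positions holds a copy or a reduct of an alien whose node was in $U$, so its new node is in $U$ too. Removing the other required $I$'s gives $s^U_\gamma$.

At a limit $\gamma$, Lemma 2(1) gives a limit $s$ of the earlier $s^U_\eta$, with $s^U_\beta\twoheadrightarrow s$. It agrees with $s_\gamma$ outside the alien positions of $t_\gamma$. At such a position $p$, write $s_\gamma|_p=I(I(s'))$. Along a chain supplied by Lemma 7, membership in $U$ is eventually constant. So $s|_p$ is $I(I(s'))$ or $I(s')$, and the latter forces $(\gamma,t_\gamma|_p)\in U$. Hence $s\twoheadrightarrow s^U_\gamma$.

By Lemma 2(1), the sequence $(s^U_\beta)_{\beta<\lambda}$ converges. Let $p$ be a $z$-position of the limit cap. For large $\beta$, the symbol of $s^U_\beta$ at $p1$ records whether $(\beta,t_\beta|_p)\in U$. This truth value is therefore eventually constant, and Lemma 6 shows that the thread is tame.

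Thus $P(\lambda)$ holds for all $\lambda$, and Proposition 11 completes the proof. ∎

## 7. The counterexamples

All arguments in this section are lazy. By Lemma 1, strong convergence means that every reduction has finitely many root steps.

### Proof of Theorem C

Take
$$R=\{F(x)\to x,\ \ F(x)\to A\},\qquad S=\{H(0,1,z,z,x,y)\to H(x,y,x,y,x,y)\}.$$

The only infinite $R$-term is $F^\omega$, and every step that changes it produces a finite term. Steps on finite terms lower the number of $F$'s. So every reduction is eventually constant, and $R$ is convergent.

No $S$-reduction changes the root symbol of a term. After a root step, the term has the form $H(s,t,s,t,s,t)$. A second root step requires $s\twoheadrightarrow0$ and $t\twoheadrightarrow1$, hence $s=0$ and $t=1$. The third and fourth arguments can then never become equal. So every reduction has at most one root step, and $S$ is strongly convergent.

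In $R+S$ there is the non-constant cycle
$$\begin{aligned}
H(0,1,A,A,F(0),F(1))&\to H(F(0),F(1),F(0),F(1),F(0),F(1))\\
&\to^4H(0,1,A,A,F(0),F(1)).
\end{aligned}$$
Repeating it gives a divergent reduction. ∎

In particular, left-linearity of $S$ cannot be dropped from Theorem B.

### Proof of Theorem D

The first system uses a 5-ary symbol $H$, a binary right-associative symbol "$:$", and a ternary symbol $\langle\cdot,\cdot,\cdot\rangle$. Write $M(t)$ for the infinite list $t:t:t:\cdots$. For variables $v,w,x,y,y',s$, put
$$T'=y:y':s,\qquad T=x:T',$$
and let $V$ be the solution of $V=M\langle v,V,T'\rangle$. Let $R$ consist of the single rule
$$H(w,w,v,T,x)\ \to\ H\big(v,\ M\langle w,v,T\rangle,\ V,\ T',\ y'\big).$$
The infinite lists act as records that finitely many steps cannot overwrite. Let
$$S=\{A(0,N(x))\to A(x,x),\ \ N(0)\to0\}.$$

**$S$ is strongly convergent.** An $N$-rooted term allows at most one root step. A root step on an $A$-rooted term gives some $A(t,t)$. A further root step requires $t\twoheadrightarrow0$, which forces $t=N^k(0)$. From then on, every root step shortens the second argument and no step lengthens it.

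**$R$ is ω-convergent.** Consider both forward sequences $t_0\to^=t_1\to^=\cdots$ and backward sequences $\cdots\to^=t_{-1}\to^=t_0$. We prove by induction on $n$ that, in every sequence of either kind, the $n$-prefix is eventually constant towards the infinite end.

The case $n=0$ is trivial. Assume the claim for $n$. If a sequence has finitely many root steps, apply the hypothesis to the arguments.

Otherwise, number the root steps by consecutive integers in the direction of rewriting. Write step $k$ as
$$H(w_k,w_k,v_k,T_k,x_k)\to H\big(v_k,M\langle w_k,v_k,T_k\rangle,V_k,T'_k,y'_k\big).$$
From now on, $k$ is sufficiently far towards the infinite end. Following the arguments through the next two root steps gives
$$M\langle v_k,V_k,T'_k\rangle=V_k\to^*v_{k+1}\to^*w_{k+2},\qquad M\langle w_{k+1},v_{k+1},T_{k+1}\rangle\to^*w_{k+2}.$$
A finite reduction changes only finitely many entries of an infinite list. Hence
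$$w_{k+1}=v_k,\qquad v_{k+1}=V_k,\qquad T_{k+1}=T'_k.$$
It follows that $y'_k=x_{k+2}$ and
$$T_k=x_k:T_{k+1},\qquad v_k=M\langle v_{k-1},v_k,T_k\rangle.\tag{3}$$
The segment between root steps $k$ and $k+1$ is therefore
$$H(v_k,v_k,v_{k+1},T_{k+1},x_{k+2})\to^*H(v_k,v_k,v_{k+1},T_{k+1},x_{k+1}).$$

The reductions $x_{k+2}\to^*x_{k+1}$ in the fifth argument concatenate to a sequence of the opposite kind. By the induction hypothesis, its $n$-prefix is eventually constant. Equations (3) then show, by induction on $j\le n$, that the $j$-prefixes of $T_k$ and $v_k$ are eventually constant.

Within a segment, each of the first four arguments runs through a cycle. The $n$-prefix is constant on any cycle, by the induction hypothesis applied to its infinite repetition. So the $n$-prefixes of all five arguments stabilise, and with them the $(n+1)$-prefix of the whole term.

**$R+S$ is not ω-convergent.** Put
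$$u_{2j}=A(0,N^j(0)),\qquad u_{2j+1}=A(N^j(0),N^j(0)).$$
Then $u_{k+1}\to_S^*u_k$ for all $k$, and $(u_k)$ diverges. Let
$$T_k=u_k:u_{k+1}:\cdots,\qquad v_{-1}=0,\qquad v_k=M\langle v_{k-1},v_k,T_k\rangle\quad(k\ge0).$$
For every $k\ge0$,
$$\begin{aligned}
H(v_{k-1},v_{k-1},v_k,T_k,u_k)&\to_R H(v_k,v_k,v_{k+1},T_{k+1},u_{k+2})\\
&\to_S^*H(v_k,v_k,v_{k+1},T_{k+1},u_{k+1}).
\end{aligned}$$
These segments form a reduction of length ω whose fifth argument diverges. ∎
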